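\documentclass[11pt,reqno]{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}[2]{L_{#1}^{(#2)}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal Ulyanov inequalities with Jacobi weights]
{Optimal Ulyanov inequalities\\ with Jacobi weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of the $K$-functional of a fractional power of the Jacobi operator in a weighted $L_q$ space, on the class of functions with a prescribed majorant of a $K$-functional in a weighted $L_p$ space. The result covers all $1\le p<q\le\infty$, all orders, and all pairs of Jacobi weights for which the Fourier--Jacobi expansion is defined. In particular, the sharp Ulyanov inequality of Glazyrina and Tikhonov needs no further condition on the weights when $1<p<q<\infty$. We find all weights for which it survives at $p=1$, and we give its optimal substitute whenever it fails.
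\end{abstract}
\maketitle

\section{Introduction}

Smoothness of a periodic function in $L_p$ is transferred to $L_q$, $1\le p<q\le\infty$, by Ulyanov's inequality (see \cite{Ul,DiT})
$$
\omega^r(f,t)_q\le C\left(\int_0^t\big(u^{-\sigma}\omega^r(f,u)_p\big)^{q_1}\frac{du}{u}\right)^{1/q_1},\qquad \sigma=\frac1p-\frac1q .
$$
Here $\omega^r$ is the modulus of smoothness of order $r$. Throughout the paper, $q_1=q$ if $q<\infty$ and $q_1=1$ if $q=\infty$. For $1<p<q<\infty$, Simonov and Tikhonov \cite{ST} and Trebels \cite{Tr} raised the order on the right:
\begin{equation}\label{sharp}
\omega^r(f,t)_q\le C\left(\int_0^t\big(u^{-\sigma}\omega^{r+\sigma}(f,u)_p\big)^{q_1}\frac{du}{u}\right)^{1/q_1}.
\end{equation}
This is called the sharp Ulyanov inequality. It fails when exactly one of the equalities $p=1$, $q=\infty$ holds \cite{Ti}. Substitutes containing a power of $\log(2/t)$ were found by Tikhonov \cite{Ti}, Kolomoitsev and Tikhonov \cite{KT}, and Dom\'{\i}nguez and Tikhonov \cite{DoT}.

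Glazyrina and Tikhonov \cite{GT} proved an analogue of \eqref{sharp} on $[-1,1]$ for a certain range of Jacobi weights. Our aim is to find the optimal inequality in this setting. We first fix the notation.

\medskip
For $a,b>-1$ and $1\le p<\infty$, the symbol $\LL{p}{a,b}$ stands for the $L_p$ space of the measure $(1-x)^a(1+x)^b\,dx$ on $[-1,1]$. We put $\LL{\infty}{a,b}=C[-1,1]$. Fix $\alpha,\beta>-1$ and let $d\mu=(1-x)^\alpha(1+x)^\beta dx$. Let $\psi_k$ be the Jacobi polynomials orthonormal with respect to $\mu$, and write
$$
\lambda_k=\big(k(k+\alpha+\beta+1)\big)^{1/2},\qquad \widehat f_k=\int f\psi_k\,d\mu .
$$
The fractional derivative $\D_sf$ and the fractional integral $\I_sf$, $s>0$, are the functions in $\LL{1}{\alpha,\beta}$, if they exist, with the expansions
$$
\D_sf\sim\sum_{k\ge1}\lambda_k^{s}\widehat f_k\psi_k,\qquad
\I_sf\sim\sum_{k\ge1}\lambda_k^{-s}\widehat f_k\psi_k .
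$$
The coefficients $\widehat f_k$ are defined on the whole of $\LL{p}{a,b}$ exactly when
\begin{equation}\label{incl}
\LL{p}{a,b}\subset\LL{1}{\alpha,\beta}.
\end{equation}
For $1<p<\infty$ this means that $a+1<(\alpha+1)p$ and $b+1<(\beta+1)p$. For $p=1$ it means that $a\le\alpha$ and $b\le\beta$. For such a space $Z$ and $r>0$ we consider the $K$-functional of Ditzian \cite{Di},
$$
K^r(f,t)_Z=\inf\big\{\|f-g\|_Z+t^r\|\D_rg\|_Z:\ g,\ \D_rg\in Z\big\}.
$$

A \emph{majorant of order $m$} is a positive nondecreasing function $\omega$ on $(0,1]$ such that $u^{-m}\omega(u)$ is nonincreasing. Thus $K^m(f,\cdot)_Z$ is a majorant of order $m$ unless it vanishes identically. Once $\sigma$ is specified, we write
$$
U(\omega,t)=\left(\int_0^t\big(u^{-\sigma}\omega(u)\big)^{q_1}\frac{du}{u}\right)^{1/q_1}.
$$
The constants in $\lesssim$ and $\asymp$ may depend on the exponents, weights, orders and fixed cutoff functions. They never depend on $f$, $t$ or $\omega$.

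The inequality of \cite[Theorems 1 and 3]{GT} reads
\begin{equation}\label{GT}
K^r(f,t)_Y\lesssim U\big(K^{r+\sigma}(f,\cdot)_X,t\big),
\end{equation}
where $X=\LL{p}{a,b}$, $Y=\LL{q}{a,b}$ and $\sigma=(2a+2)(1/p-1/q)$. Besides \eqref{incl}, it is assumed there that $1<p<q<\infty$, $a\ge b$, $a\ge-1/2$,
\begin{equation}\label{extra}
p(\alpha-\beta)\le2(a-b)\le q(\alpha-\beta)\quad\text{unless }(\alpha,\beta)=(a,b),
\end{equation}
that $q>2$ if $\alpha>a$, and that $p<2$ if $\alpha<a$.

\medskip
In the setting of \eqref{GT}, our main result takes the following form.

\begin{theorem}\label{th1}
Let $1\le p<q\le\infty$, $r>0$, and let $\alpha,\beta,a,b>-1$ satisfy \eqref{incl}. Put $X=\LL{p}{a,b}$, $Y=\LL{q}{a,b}$,
$$
\nu=\max\{a,b,-\tfrac12\},\qquad \sigma=(2\nu+2)\Big(\frac1p-\frac1q\Big).
$$
If $f\in X$, $\omega=K^{r+\sigma}(f,\cdot)_X$ and $U(\omega,1)<\infty$, then $f\in Y$ and
$$
K^r(f,t)_Y\lesssim U(\omega,t)+R(\omega,t),\qquad 0<t\le1,
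$$
where $R$ is given as follows.
\begin{enumerate}
\item[(i)] $R=0$ if $1<p<q<\infty$. Also $R=0$ if $p=1$, $\nu>-1/2$, and neither $a=\alpha=\nu$ nor $b=\beta=\nu$.
\item[(ii)] In the remaining cases with $p=1$,
\begin{equation}\label{R1}
R(\omega,t)=t^r\left(\int_t^1\big(u^{-r-\sigma}\omega(u)\big)^{q_1}\frac{du}{u}\right)^{1/q_1}.
\end{equation}
\item[(iii)] If $1<p<q=\infty$, then
\begin{equation}\label{R2}
R(\omega,t)=t^r\int_t^1\frac{u^{-r-\sigma}\omega(u)}{\big(\log(2u/t)\big)^{1/p}}\,\frac{du}{u}.
\end{equation}
\end{enumerate}
The estimate is optimal for every majorant $\omega$ of order $r+\sigma$ and every $t\in(0,1]$:
$$
\sup\big\{K^r(f,t)_Y:\ f\in Y,\ K^{r+\sigma}(f,\cdot)_X\le\omega\big\}\asymp U(\omega,t)+R(\omega,t).
$$
\end{theorem}

Thus, for $1<p<q<\infty$, inequality \eqref{GT} requires neither \eqref{extra} nor any condition comparing $p$ and $q$ with $2$. In contrast to the periodic case, it may also hold for $1=p<q<\infty$. For example, if $a=b=0$ and $p=1$, then for each $1<q\le\infty$ it is true when $\alpha,\beta>0$ and false when $\alpha\beta=0$.

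\medskip
The plan of the paper is as follows. Section 2 is devoted to two-weight inequalities of Nikol'skii and Hardy--Littlewood type. In Section 3 we prove the Ulyanov inequality for two different weights and two independent orders (Theorem \ref{th3}). In Section 4 we prove the matching lower bound (Theorem \ref{th4}) and show that \eqref{incl} cannot be omitted. Theorem \ref{th1} is a special case of Theorems \ref{th3} and \ref{th4}.

\section{Inequalities for fractional integrals with two Jacobi weights}

We put $x=\cos\theta$ and regard all functions, including $\psi_k$, as functions of $\theta\in[0,\pi]$. For a pair of real numbers $A=(A_0,A_\pi)$ and $n\ge1$, set
$$
\rho^A(\theta)=\theta^{A_0}(\pi-\theta)^{A_\pi},\qquad
\rho_n^A(\theta)=\big(\theta+\tfrac1n\big)^{A_0}\big(\pi-\theta+\tfrac1n\big)^{A_\pi},
$$
$$
\|f\|_{p;A}=\big\|f\rho^{A-1/p}\big\|_{L_p(0,\pi)} .
$$
In the exponents, a number $s$ is identified with the pair $(s,s)$. With $\gamma=(2\alpha+2,2\beta+2)$ we have $d\mu\asymp\rho^{\gamma-1}d\theta$. Hence, up to constants, the norm dual to $\|\cdot\|_{p;A}$ under the pairing $\int fg\,d\mu$ is $\|\cdot\|_{p';\gamma-A}$.

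We call $(p,A)$ \emph{admissible} if for each $e\in\{0,\pi\}$
$$
0<A_e<\gamma_e,\qquad\text{or}\quad p=1,\ A_e=\gamma_e,\qquad\text{or}\quad p=\infty,\ A_e=0 .
$$
Then $(p',\gamma-A)$ is admissible as well. From now on
\begin{equation}\label{XY}
X=\LL{p}{a,b},\quad Y=\LL{q}{c,d},\qquad 1\le p<q\le\infty,\qquad X,Y\subset\LL{1}{\alpha,\beta}.
\end{equation}
The norms of these spaces are equivalent to $\|\cdot\|_{p;A}$ and $\|\cdot\|_{q;B}$, where
$$
A=\Big(\frac{2a+2}p,\frac{2b+2}p\Big),\qquad B=\Big(\frac{2c+2}q,\frac{2d+2}q\Big).
$$
The inclusions in \eqref{XY} say that $(p,A)$ and $(q,B)$ are admissible.

The interior of the interval will be represented by the point $\pi/2$. For any admissible $(p,A)$ and $(q,B)$ we put $A_{\pi/2}=1/p$, $B_{\pi/2}=1/q$, $\gamma_{\pi/2}=1$, and
\begin{equation}\label{sigma}
\sigma=\max\big\{A_e-B_e:\ e\in\{0,\pi/2,\pi\}\big\}.
\end{equation}
A point $e$ at which this maximum is attained is called \emph{critical}. For $p<q$, exactly one of the following cases occurs:
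\begin{itemize}
\item[$(\mathrm R)$] $1<p<q<\infty$, or $p=1$ and $A_e<\gamma_e$ at every critical point;
\item[$(\mathrm S_1)$] $p=1$ and $A_e=\gamma_e$ at some critical point;
\item[$(\mathrm S_\infty)$] $1<p<q=\infty$.
\end{itemize}
For $(c,d)=(a,b)$, the number \eqref{sigma} is the $\sigma$ of Theorem \ref{th1}, and these are its cases (i), (ii), (iii).

\subsection{Nikol'skii-type inequalities}

Let $\HH$ be the set of real compactly supported functions in $C^\infty[0,\infty)$ that are constant near $0$. For $h\in\HH$ and $j=0,1,\dots$, put
$$
H_j(\theta,\tau)=\sum_{k\ge0}h(2^{-j}\lambda_k)\psi_k(\theta)\psi_k(\tau),\qquad
H_jf(\theta)=\int H_j(\theta,\tau)f(\tau)\,d\mu(\tau).
$$
The proofs in \cite{GT} rest on Muckenhoupt's transplantation theorem. We use instead the following localization theorem of Coulhon, Kerkyacharian and Petrushev \cite[Sections 3 and 7]{CKP}; for $\alpha,\beta>-1/2$ see also \cite{PX}. In stating it we use that the $\mu$-measure of $\{\tau:|\tau-\theta|<1/n\}$ is $\asymp n^{-1}\rho_n^{\gamma-1}(\theta)$.

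\begin{theoA}\label{thA}
Let $\alpha,\beta>-1$, $h\in\HH$ and $M>0$. Then, uniformly in $n=2^j\ge1$ and $\theta,\tau\in[0,\pi]$,
$$
|H_j(\theta,\tau)|\lesssim n\big(\rho_n^{\gamma-1}(\theta)\rho_n^{\gamma-1}(\tau)\big)^{-1/2}(1+n|\theta-\tau|)^{-M}.
$$
\end{theoA}

For every pair $D$ we have
\begin{equation}\label{peetre}
\rho_n^D(\theta)\le(1+n|\theta-\tau|)^{|D_0|+|D_\pi|}\rho_n^D(\tau).
\end{equation}
Hence Theorem \ref{thA} gives, for every $M$,
\begin{equation}\label{ker}
|H_j(\theta,\tau)|\lesssim n\,\rho_n^{1-\gamma}(\tau)\,(1+n|\theta-\tau|)^{-M},\qquad n=2^j .
\end{equation}

\begin{lemma}\label{le1}
Let $(p,A)$, $(q,B)$ be admissible, $1\le p\le q\le\infty$, $h\in\HH$ and $n=2^j$. Then
\begin{align}
\|H_j(\cdot,\tau)\|_{q;B}&\lesssim n^{1-1/q}\rho_n^{B-\gamma+1-1/q}(\tau),\label{nik1}\\
\|H_jf\|_{q;B}&\lesssim 2^{j\sigma}\|f\|_{p;A}.\label{nik2}
\end{align}
\end{lemma}

\begin{proof}
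Split $[0,\pi]$ into $n$ equal consecutive intervals $I_l$ with midpoints $\theta_l$. We have
\begin{align*}
\|\rho^{B-1/q}\|_{L_q(I_l)}&\lesssim n^{-1/q}\rho_n^{B-1/q}(\theta_l),\\
\|\rho^{\gamma-A-1/p'}\|_{L_{p'}(I_l)}&\lesssim n^{-1/p'}\rho_n^{\gamma-A-1/p'}(\theta_l).
\end{align*}
This is clear for the inner intervals, and for the two outer ones it follows from admissibility. The first estimate, \eqref{peetre} and \eqref{ker} give
$$
\|H_j(\cdot,\tau)\rho^{B-1/q}\|_{L_q(I_k)}\lesssim n^{1-1/q}\rho_n^{B-\gamma+1-1/q}(\tau)(1+n|\theta_k-\tau|)^{-2}.
$$
Summing over $k$, we get \eqref{nik1}.

Put $y_l=\|f\rho^{A-1/p}\|_{L_p(I_l)}$. Using both estimates and H\"older's inequality on each $I_l$, we find in the same way that
$$
\|(H_jf)\rho^{B-1/q}\|_{L_q(I_k)}\lesssim\sum_{l=1}^n\frac{n^{1/p-1/q}\rho_n^{B-A+1/p-1/q}(\theta_l)}{(1+|k-l|)^2}\,y_l .
$$
By \eqref{sigma}, the numerator is $\lesssim n^\sigma$. Now \eqref{nik2} follows from Young's inequality and the embedding $\ell_p\subset\ell_q$.
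\end{proof}

The next lemma is a version of the embeddings of Jawerth \cite{Ja} and Franke \cite{Fr}. For power weights on Euclidean space such embeddings are due to Meyries and Veraar \cite{MV}. The use of rearrangements and duality in the proof follows an idea of Vyb\'{\i}ral \cite{Vy}.

\begin{lemma}\label{le2}
Let $(p,A)$, $(q,B)$ be admissible, $1\le p<q\le\infty$, and $h\in\HH$.

{\rm(a)} For all finite sums,
$$
\Big\|\sum_jH_jf_j\Big\|_{q;B}\lesssim\Big(\sum_j\big(2^{j\sigma}\|f_j\|_{p;A}\big)^{q_1}\Big)^{1/q_1}.
$$

{\rm(b)} In the cases $(\mathrm R)$ and $(\mathrm S_\infty)$,
$$
\Big(\sum_{j\ge0}\big(2^{-j\sigma}\|H_jf\|_{q;B}\big)^p\Big)^{1/p}\lesssim\|f\|_{p;A}.
$$
\end{lemma}

\begin{proof}
(a) For $q=\infty$, use \eqref{nik2} and the triangle inequality. Let $q<\infty$, so that $0<B_e<\gamma_e$. Define $1/q_\pm=1/q\pm\eps$, where $\eps>0$ is so small that $p<q_\pm<\infty$ and both $(q_\pm,B\pm\eps)$ are admissible. Replacing $(q,B)$ by $(q_\pm,B\pm\eps)$ leaves the weight $\rho^{B-1/q}$ unchanged and turns $\sigma$ into $\sigma\mp\eps$. Put $F_j=|H_jf_j|\rho^{B-1/q}$ and $y_j=2^{j\sigma}\|f_j\|_{p;A}$. By \eqref{nik2},
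$$
\|F_j\|_{L_{q_\pm}(0,\pi)}\lesssim2^{\mp j\eps}y_j .
$$
Let $F^*$ be the nonincreasing rearrangement of $F=\sum_jF_j$. Splitting the sum at $j=k$ and applying Chebyshev's inequality to each part, we get
$$
F^*(\pi2^{-k})\lesssim2^{k/q_-}\sum_{j\le k}\|F_j\|_{L_{q_-}}+2^{k/q_+}\sum_{j>k}\|F_j\|_{L_{q_+}}
\lesssim2^{k/q}\sum_j2^{-\eps|j-k|}y_j .
$$
By Young's inequality, $\|F\|_{L_q}^q\lesssim\sum_{k\ge1}2^{-k}F^*(\pi2^{-k})^q\lesssim\sum_jy_j^q$.

(b) Let $p>1$. The pairs $(q',\gamma-B)$ and $(p',\gamma-A)$ are admissible, $q'<p'<\infty$, and the number \eqref{sigma} for them is again $\sigma$. By (a),
$$
\Big\|\sum_j2^{-j\sigma}H_jg_j\Big\|_{p';\gamma-A}\lesssim\Big(\sum_j\|g_j\|_{q';\gamma-B}^{p'}\Big)^{1/p'}.
$$
The kernels $H_j$ are symmetric, so (b) follows by duality.

Now let $p=1$ and assume $(\mathrm R)$. By Minkowski's inequality and \eqref{nik1},
$$
\sum_j2^{-j\sigma}\|H_jf\|_{q;B}\lesssim\int_0^\pi\sum_jw_j(\tau)\,|f(\tau)|\rho^{A-1}(\tau)\,d\tau,
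$$
where $w_j=n^{1-1/q-\sigma}\rho_n^{B-\gamma+1-1/q}\rho^{\gamma-A}$ and $n=2^j$. Let $e$ be the endpoint nearest to $\tau$ and let $u=|\tau-e|$. Then
$$
w_j(\tau)\asymp\begin{cases}
u^{\sigma-(A_e-B_e)}\,(nu)^{-(\sigma-1+1/q)},& nu\ge1,\\
n^{-(\sigma-(A_e-B_e))}\,(nu)^{\gamma_e-A_e},& nu<1.
\end{cases}
$$
Since $A_{\pi/2}=\gamma_{\pi/2}$, the point $\pi/2$ is not critical, that is, $\sigma-1+1/q>0$. The numbers $\sigma-(A_e-B_e)$ and $\gamma_e-A_e$ are nonnegative, and by $(\mathrm R)$ at least one of them is positive. So in both ranges of $j$ the $w_j(\tau)$ are dominated by geometric progressions, and $\sum_jw_j(\tau)\lesssim1$.
\end{proof}

\subsection{Hardy--Littlewood type inequalities}

Fix a nonincreasing $\eta\in\HH$ with $\eta=1$ on $[0,\lambda_1/2]$ and $\eta=0$ on $[\lambda_1,\infty)$. Put $\varphi(u)=\eta(u)-\eta(2u)\ge0$. Let $S_j$ and $\Delta_j$ denote the operators, and the kernels, that correspond to $h=\eta$ and $h=\varphi$. Then $S_0f$ is a constant and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. We also fix $\chi\in\HH$ that vanishes near $0$ and equals $1$ on the support of $\varphi$.

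For $(a,b)=(c,d)=(\alpha,\beta)$, fractional integration of Jacobi series goes back to Askey and Wainger \cite{AW}. Its $(L_p,L_q)$ properties for all $\alpha,\beta>-1$ were described by Nowak and Roncal \cite{NR}, who use slightly shifted eigenvalues. Other weights $(a,b)=(c,d)$ were treated in \cite[Theorem 2]{GT} under the restrictions listed in the Introduction. That theorem also allows \eqref{incl} to fail for functions whose first coefficients vanish, which we do not consider. For Hankel potentials on the half-line, the inequalities with two power weights were characterized by Nowak and Stempak \cite{NS}. We need the following result.

\begin{theorem}\label{th2}
Assume \eqref{XY} and $(\mathrm R)$. If $f\in X$, then $\I_\sigma f\in Y$ and $\|\I_\sigma f\|_Y\lesssim\|f\|_X$.
\end{theorem}

\begin{proof}
Take $h(u)=u^{-\sigma}\chi(u)$. It suffices to show that $\sum_{j\ge1}2^{-j\sigma}H_j\Delta_jf$ converges in $Y$ and that the sum has norm $\lesssim\|f\|_X$. Indeed, the sum then has the Fourier--Jacobi coefficients of $\I_\sigma f$.

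Let $p=1$. Lemma \ref{le1}, applied to two equal pairs, shows that the $H_j$ are uniformly bounded on $Y$. So the series converges absolutely, with the required bound, by Lemma \ref{le2}(b).

Let $1<p<q<\infty$. Put $1/s=(1/p+1/q)/2$ and $D=(A+B)/2$. Then $(s,D)$ is admissible. The number \eqref{sigma} equals $\sigma/2$ both for the passage from $(p,A)$ to $(s,D)$ and for the passage from $(s,D)$ to $(q,B)$. By Lemma \ref{le2}(a) and $\ell_p\subset\ell_q$, for any finite set of indices $j$,
$$
\Big\|\sum_j2^{-j\sigma}H_j\Delta_jf\Big\|_{q;B}\lesssim\Big(\sum_j\big(2^{-j\sigma/2}\|\Delta_jf\|_{s;D}\big)^p\Big)^{1/p}.
$$
By Lemma \ref{le2}(b), the right-hand side, extended to all $j$, is $\lesssim\|f\|_{p;A}$. This gives both the convergence and the estimate.
\end{proof}

\section{Ulyanov-type inequalities for $K$-functionals of arbitrary orders}

We begin with a realization result of the kind established in \cite{Di}. We include the short proof, since we need it also for $p=1$ and $q=\infty$.

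\begin{lemma}\label{le3}
Let $Z$ be one of the spaces \eqref{XY}, $s>0$ and $f\in Z$. Then $S_Nf\to f$ in $Z$, and
$$
K^s(f,2^{-N})_Z\asymp\|f-S_Nf\|_Z+2^{-Ns}\|\D_sS_Nf\|_Z,\qquad N\ge0 .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{le1}, for each $h\in\HH$ the operators $H_j$ are uniformly bounded on $Z$. Polynomials are dense in $Z$, so $S_Nf\to f$. Taking $h(u)=u^{\pm s}\varphi(u)$, we get
$$
\|\D_s\Delta_jg\|_Z\lesssim2^{js}\|g\|_Z,\qquad\|\Delta_jg\|_Z\lesssim2^{-js}\|\D_sg\|_Z .
$$
Sum the first estimate over $j\le N$ and the second over $j>N$, and recall that $S_N$ commutes with $\D_s$. We see that the seminorm $\|g-S_Ng\|_Z+2^{-Ns}\|\D_sS_Ng\|_Z$ is $\lesssim\|g\|_Z$, and is $\lesssim2^{-Ns}\|\D_sg\|_Z$ when $\D_sg\in Z$. Hence it is $\lesssim K^s(g,2^{-N})_Z$. The converse inequality is immediate.
\end{proof}

For $r>0$, $m>\sigma$ and a majorant $\omega$ of order $m$, define $R(\omega,t)$ by the following table.
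$$
\begin{array}{c|ccc}
 & (\mathrm R) & (\mathrm S_1) & (\mathrm S_\infty)\\ \hline
m<r+\sigma & 0 & 0 & 0\\
m=r+\sigma & 0 & \eqref{R1} & \eqref{R2}\\
m>r+\sigma & \eqref{R1} & \eqref{R1} & \eqref{R1}
\end{array}
$$
The general form of our inequality is the following.

\begin{theorem}\label{th3}
Assume \eqref{XY}. Let $\sigma$ be given by \eqref{sigma}, $r>0$ and $m>\sigma$. If $f\in X$, $\omega=K^m(f,\cdot)_X$ and $U(\omega,1)<\infty$, then $f\in Y$ and
$$
K^r(f,t)_Y\lesssim U(\omega,t)+R(\omega,t),\qquad0<t\le1 .
$$
\end{theorem}

Theorem \ref{th3} contains \cite[Theorem 3]{GT}. Let us also compare it with the periodic limiting results. Let $m=r+\sigma$, and put $\kappa=1/q_1$ in the case $(\mathrm S_1)$ and $\kappa=1/p'$ in the case $(\mathrm S_\infty)$. Since $u^{-m}\omega(u)$ is nonincreasing,
\begin{equation}\label{log}
R(\omega,t)\lesssim t^{-\sigma}\omega(t)\log^{\kappa}(2/t).
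\end{equation}
The right-hand side is the form of the additional term obtained on the torus in \cite{KT}. It has the correct order for $\omega(u)=u^m$, but not in general. For instance, if $\omega(u)\asymp u^m\exp\sqrt{\log(1/u)}$, then the correct power of the logarithm is $\kappa/2$.

We shall work with discrete forms of $U$ and $R$. Put $\omega_j=\omega(2^{-j})$ and $\Omega_j=2^{jm}\omega_j$, so that $\omega_j$ is nonincreasing and $\Omega_j$ is nondecreasing. Let
$$
U_N=\Big(\sum_{j\ge N}(2^{j\sigma}\omega_j)^{q_1}\Big)^{1/q_1}.
$$
According as $R$ is $0$, \eqref{R1} or \eqref{R2}, let $R_N$ be
$$
0,\qquad 2^{-Nr}\Big(\sum_{j=0}^N(2^{j(r+\sigma)}\omega_j)^{q_1}\Big)^{1/q_1},\qquad\text{or}\qquad
2^{-Nr}\sum_{j=0}^N\frac{\Omega_j}{(N-j+1)^{1/p}} .
$$
If $t\in(0,1]$ and $t\asymp2^{-N}$, then by monotonicity
\begin{equation}\label{discr}
U(\omega,t)+R(\omega,t)\asymp U_N+R_N,\qquad K^r(f,t)_Y\asymp K^r(f,2^{-N})_Y .
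\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}]
Lemma \ref{le3} gives
\begin{equation}\label{data}
\|\Delta_jf\|_X\lesssim\omega_j,\qquad\|\D_mS_jf\|_X\lesssim\Omega_j .
\end{equation}
Apply Lemma \ref{le2}(a) with $h=\chi$ and $f_j=\Delta_jf$. It shows that $\sum_{j>N}\Delta_jf$ converges in $Y$. The same series converges to $f-S_Nf$ in $X$. Hence $f\in Y$ and $\|f-S_Nf\|_Y\lesssim U_N$. By \eqref{discr}, it remains to prove that
\begin{equation}\label{head}
2^{-Nr}\|\D_rS_Nf\|_Y\lesssim U_N+R_N .
\end{equation}

\underline{Case 1.} Let $m\ne r+\sigma$, or let $(\mathrm S_1)$ hold. With $h(u)=u^r\chi(u)$ we have $\D_rS_Nf=\sum_{j=1}^N2^{jr}H_j\Delta_jf$. By Lemma \ref{le2}(a) and \eqref{data},
$$
2^{-Nr}\|\D_rS_Nf\|_Y\lesssim2^{-Nr}\Big(\sum_{j=1}^N(2^{j(r+\sigma)}\omega_j)^{q_1}\Big)^{1/q_1}.
$$
If $m\ge r+\sigma$, this is at most $R_N$. If $m<r+\sigma$, then $2^{j(r+\sigma)}\omega_j\le2^{j(r+\sigma-m)}\Omega_N$ for $j\le N$. So the right-hand side is $\lesssim2^{N\sigma}\omega_N\le U_N$.

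\underline{Case 2.} Let $m=r+\sigma$ and let $(\mathrm R)$ hold. As in \cite{GT}, write $\D_rS_Nf=\I_\sigma\D_mS_Nf$. Theorem \ref{th2} and \eqref{data} give
$$
2^{-Nr}\|\D_rS_Nf\|_Y\lesssim2^{-Nr}\Omega_N=2^{N\sigma}\omega_N\le U_N .
$$

\underline{Case 3.} Let $m=r+\sigma$ and let $(\mathrm S_\infty)$ hold. Put $y_j=\|\D_r\Delta_jf\|_Y$ for $j\ge1$ and $y_0=0$. With $h(u)=u^{-\sigma}\varphi(u)$ we have
$$
\D_r\Delta_jf=2^{-j\sigma}H_j\D_mS_{L+1}f,\qquad1\le j\le L .
$$
So Lemma \ref{le2}(b) and \eqref{data} give
\begin{equation}\label{partial}
\Big(\sum_{j\le L}y_j^p\Big)^{1/p}\lesssim\Omega_{L+1}\lesssim\Omega_L\qquad\text{for every }L\ge0 .
\end{equation}
We group the indices according to their distance from $N$:
$$
Q_k=\{j:\ 0\le j\le N,\ \ 2^k\le N-j+1<2^{k+1}\}.
$$
We have $Q_0=\{N\}$ and $y_N\lesssim\Omega_N$. Let $k\ge1$ and $Q_k\ne\emptyset$. The largest element of $Q_k$ is $L=N+1-2^k$, and $Q_{k-1}$ consists of $2^{k-1}$ indices greater than $L$. By H\"older's inequality and \eqref{partial},
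$$
\sum_{j\in Q_k}y_j\lesssim2^{k/p'}\Omega_L\lesssim\sum_{j\in Q_{k-1}}\frac{\Omega_j}{(N-j+1)^{1/p}} .
$$
Summing over $k$, we get $\|\D_rS_Nf\|_Y\le\sum_{j\le N}y_j\lesssim2^{Nr}R_N$. This proves \eqref{head}.
\end{proof}

\section{Sharpness of the Ulyanov-type inequalities}

For a majorant $\omega$ of order $m$, put
$$
\mathcal E(\omega,t)=\sup\big\{K^r(f,t)_Y:\ f\in X\cap Y,\ \ K^m(f,u)_X\le\omega(u)\ \text{for }0<u\le1\big\}.
$$
The periodic inequality \eqref{sharp}, $1<p<q<\infty$, is known to be sharp on every class of this type \cite{ST}. We show that Theorem \ref{th3} has this property in all cases.

\begin{theorem}\label{th4}
Assume \eqref{XY}, $r>0$ and $m>\sigma$. For every majorant $\omega$ of order $m$,
$$
\mathcal E(\omega,t)\asymp U(\omega,t)+R(\omega,t),\qquad0<t\le1 .
$$
Suppose in addition that $U(\omega,1)<\infty$, and that either $m>r+\sigma$, or $m=r+\sigma$ and $(\mathrm S_\infty)$ does not hold. Then one function $f$, independent of $t$, attains the supremum up to a constant for all $t$.
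\end{theorem}

The extremal functions will be concentrated at a critical point. Their construction requires three lemmas, in which $m>0$ is arbitrary.

\begin{lemma}\label{le4}
Let $1\le s<\infty$, $D_0,D_\pi>0$, $D_{\pi/2}=1/s$, $e\in\{0,\pi/2,\pi\}$ and $h\in\HH$. For all finite sums,
$$
\Big\|\sum_jz_j2^{j(D_e-\gamma_e)}H_j(\cdot,e)\Big\|_{s;D}\lesssim\|z\|_{\ell_s}.
$$
\end{lemma}

\begin{proof}
By \eqref{ker}, $|H_j(\theta,e)|\lesssim2^{j\gamma_e}(1+2^j|\theta-e|)^{-D_e-1}$. Let $T_0=\{\theta:|\theta-e|>1\}$ and $T_i=\{\theta:2^{-i}<|\theta-e|\le2^{1-i}\}$ for $i\ge1$. On $T_i$, the modulus of the sum is
$$
\lesssim2^{iD_e}\sum_j2^{-\eps|i-j|}|z_j|,\qquad\eps=\min\{1,D_e\}.
$$
Also $\int_{T_i}\rho^{sD-1}d\theta\lesssim2^{-isD_e}$. It remains to apply Young's inequality.
\end{proof}

Fix a critical point $e$. In the case $(\mathrm S_1)$, choose it so that $A_e=\gamma_e$. For large $k$,
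$$
\psi_k(e)^2+\psi_{k+1}(e)^2\asymp k^{\gamma_e-1}.
$$
At the endpoints this follows from \cite[(4.1.1), (4.1.4), (4.3.3)]{Sz}. At $\pi/2$ it follows from Darboux's formula \cite[Theorem 8.21.8]{Sz}, which gives $\psi_k(\pi/2)=C_1\cos(k\pi/2+C_2)+O(1/k)$ with $C_1\neq0$. Since $\lambda_k=k+O(1)$ and $\varphi$ is bounded away from zero on some interval, there is $j_0\ge1$ such that
\begin{equation}\label{diag}
\sum_k\varphi(2^{-j}\lambda_k)^2\psi_k(e)^2\gtrsim2^{j\gamma_e},\qquad j\ge j_0 .
\end{equation}

For $j_0\le i\le L$, define the polynomials
$$
G_i=2^{i(m+A_e-\gamma_e)}\,\I_m\Delta_i(\cdot,e),\qquad G_{i,L}=\sum_{l=i}^L2^{(i-l)m}G_l .
$$
Lemma \ref{le4} with $h(u)=u^{-m}\varphi(u)$ gives $\|G_i\|_X\lesssim1$. Hence $\|G_{i,L}\|_X\lesssim1$, and $G_{i,\infty}=\lim_LG_{i,L}$ exists in $X$. Further,
$$
\D_mG_{i,L}=2^{im}\sum_{l=i}^L2^{l(A_e-\gamma_e)}\Delta_l(\cdot,e).
$$
By Lemma \ref{le4}, $\|\D_mG_{i,L}\|_X\lesssim2^{im}(L-i+1)^{1/p}$. In the case $(\mathrm S_1)$ the last sum telescopes to $S_L(\cdot,e)-S_{i-1}(\cdot,e)$, and Lemma \ref{le4} with $h=\eta$ gives the better bound $\|\D_mG_{i,L}\|_X\lesssim2^{im}$. The $K$-functional is a continuous seminorm on $X$. Therefore
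\begin{equation}\label{block}
K^m(g_i,2^{-j})_X\lesssim\min\{1,2^{(i-j)m}\},\qquad j\ge0,
\end{equation}
for $g_i=G_i$, for $g_i=(L-i+1)^{-1/p}G_{i,L}$, and, in the case $(\mathrm S_1)$, for $g_i=G_{i,\infty}$.

\begin{lemma}\label{le5}
Let $f=\sum_{j\ge j_0}z_jG_j$, where $z_j\ge0$ and $\sum z_j<\infty$. If $f\in Y$, then
$$
K^r(f,2^{-N})_Y\gtrsim\|(v_jz_j)\|_{\ell_{q_1}},\qquad\text{where}\quad v_j=2^{j\sigma}\min\{1,2^{(j-N)r}\}.
$$
\end{lemma}

\begin{proof}
Put $F=f-S_Nf+2^{-Nr}\D_rS_Nf$. By Lemma \ref{le3}, $\|F\|_Y\lesssim K^r(f,2^{-N})_Y$. For $k\ge1$,
$$
\widehat F_k=\xi(2^{-N}\lambda_k)\,\psi_k(e)\sum_lz_l\,2^{l(A_e-\gamma_e)}(2^{-l}\lambda_k)^{-m}\varphi(2^{-l}\lambda_k),
$$
where $\xi(u)=1-\eta(u)+u^r\eta(u)\ge\min\{1,u^r\}$. Substitute this into $\Delta_jF(e)=\sum_k\varphi(2^{-j}\lambda_k)\widehat F_k\psi_k(e)$. All the resulting terms are nonnegative. Keeping those with $l=j$, and using \eqref{diag} and $A_e-B_e=\sigma$, we get
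\begin{equation}\label{point}
2^{-jB_e}\Delta_jF(e)\gtrsim v_jz_j,\qquad j\ge j_0 .
\end{equation}

If $q=\infty$, then $B_e=0$, and $\sum_{j=j_0}^L\Delta_jF(e)=(S_L-S_{j_0-1})F(e)\lesssim\|F\|_Y$ for all $L$. Together with \eqref{point} this proves the lemma in this case.

If $q<\infty$, apply Lemma \ref{le4} with $(s,D)=(q',\gamma-B)$. For every finite sequence $y$,
$$
\sum_jy_j2^{-jB_e}\Delta_jF(e)=\int F\sum_jy_j2^{-jB_e}\Delta_j(\cdot,e)\,d\mu\lesssim\|F\|_Y\|y\|_{\ell_{q'}} .
$$
The assertion follows from \eqref{point} by duality.
\end{proof}

The last lemma is the familiar discretization of a majorant, which goes back to Oskolkov \cite{Os}.

\begin{lemma}\label{le6}
Let $\omega$ be a majorant of order $m$ with $\omega_j\to0$. There is a set $E$ of integers $i\ge j_0$ such that, for all $j\ge0$,
\begin{equation}\label{osk}
\sum_{i\in E}\omega_i\min\{1,2^{(i-j)m}\}\lesssim\omega_j\lesssim\sup_{i\in E}\,\omega_i\min\{1,2^{(i-j)m}\}.
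\end{equation}
\end{lemma}

\begin{proof}
Put $i_0=j_0$. Let $i_{k+1}$ be the least $l>i_k$ with $\omega_l\le\omega_{i_k}/2$ and $\Omega_l\ge2\Omega_{i_k}$; if there is no such $l$, we stop. Let $E=\{i_k\}$. Then
$$
\sum_{i\in E,\,i\ge j}\omega_i\le2\omega_j,\qquad\sum_{i\in E,\,i<j}\Omega_i\le2\Omega_j,
$$
which gives the first inequality.

For the second, let $i_k\le j<i_{k+1}$ and $l=i_{k+1}-1$. If $\Omega_l<2\Omega_{i_k}$, then $\Omega_j<2\Omega_{i_k}$, and we take $i=i_k$. Otherwise $\omega_j\le\omega_{i_k}<2\omega_l\le2^{m+1}\omega_{i_{k+1}}$, and we take $i=i_{k+1}$. If the construction stops at $i_k$, then $\Omega_j<2\Omega_{i_k}$ for all $j\ge i_k$, because $\omega_j\to0$; we take $i=i_k$. For $j<j_0$ we take $i=j_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
The upper estimate follows from Theorem \ref{th3}. For the lower estimate we may assume that $U(\omega,1)<\infty$. Indeed, otherwise we apply the result to the majorants $\min\{\omega(u),Lu^m\}$ and let $L\to\infty$. In particular, $\omega_j\to0$. By \eqref{discr}, we may also assume that $t=2^{-N}$ with $N\ge j_0$.

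We use the test functions
$$
f_0=\omega_NG_N,\qquad f_1=\sum_{i\in E}\omega_iG_i,
$$
$$
f_2=\sum_{i\in E}\omega_iG_{i,\infty},\qquad
f_3=\sum_{i\in E,\,i\le N}\frac{\omega_i\,G_{i,N}}{(N-i+1)^{1/p}},
$$
where $f_2$ is used only in the case $(\mathrm S_1)$. By \eqref{block} and \eqref{osk}, each of them satisfies $K^m(f,\cdot)_X\lesssim\omega$. So each belongs to $Y$ by Theorem \ref{th3} and, after division by a constant, competes in the definition of $\mathcal E$. Lemma \ref{le5} applies to all of them. Note that $f_1$ and $f_2$ do not depend on $N$. With $v_j$ as in Lemma \ref{le5}, we have
\begin{equation}\label{f01}
K^r(f_0,t)_Y\gtrsim2^{N\sigma}\omega_N,\qquad K^r(f_1,t)_Y\gtrsim V:=\|(v_i\omega_i)_{i\in E}\|_{\ell_{q_1}} .
\end{equation}

\underline{Step 1.} \emph{The cases with $R=0$.} Let $j\ge N$. In the supremum in \eqref{osk}, the terms with $i<N$ do not exceed $2^{(N-j)m}\omega_N$. Hence, with $\eps=\min\{\sigma,m-\sigma\}$,
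$$
2^{j\sigma}\omega_j\lesssim2^{-\eps(j-N)}2^{N\sigma}\omega_N+\sum_{i\in E,\,i\ge N}2^{-\eps|i-j|}v_i\omega_i .
$$
By Young's inequality, $U_N\lesssim2^{N\sigma}\omega_N+V$. In view of \eqref{f01}, $U_N\lesssim\mathcal E(\omega,t)$ for every $m>\sigma$.

If $m\ge r+\sigma$, then $2^{N\sigma}\min\{1,2^{(i-N)m}\}\le v_i$ for all $i$. So \eqref{osk} gives $2^{N\sigma}\omega_N\lesssim V$, and $U_N\lesssim K^r(f_1,t)_Y$. Thus $f_1$ is extremal when $m=r+\sigma$ and $(\mathrm R)$ holds.

\underline{Step 2.} \emph{The case $m>r+\sigma$.} Whenever $R$ is given by \eqref{R1}, we have
\begin{equation}\label{full}
U_N+R_N\asymp\|(v_j\omega_j)_{j\ge0}\|_{\ell_{q_1}} .
\end{equation}
Since $2^\sigma\le v_{j+1}/v_j\le2^{r+\sigma}$,
$$
v_j\min\{1,2^{(i-j)m}\}\le2^{-\eps|i-j|}v_i,\qquad\eps=\min\{\sigma,m-r-\sigma\}.
$$
By \eqref{osk} and Young's inequality, the right-hand side of \eqref{full} is $\lesssim V$. So $f_1$ is again extremal.

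\underline{Step 3.} \emph{The case $m=r+\sigma$, $(\mathrm S_1)$.} We have $f_2=\sum z_jG_j$ with
$$
z_j=\sum_{i\in E,\,i\le j}2^{(i-j)m}\omega_i .
$$
In particular, $z_i\ge\omega_i$ for $i\in E$. By \eqref{osk}, $\omega_j\lesssim\sum_{i\ge j}z_i$ for all $j\ge0$, and therefore
$$
v_j\omega_j\lesssim\sum_{i\ge j}2^{-\sigma(i-j)}v_iz_i .
$$
Now \eqref{full}, Young's inequality and Lemma \ref{le5} give $U_N+R_N\lesssim K^r(f_2,t)_Y$.

\underline{Step 4.} \emph{The case $m=r+\sigma$, $(\mathrm S_\infty)$.} Here $q_1=1$, and $v_j=2^{-Nr}2^{jm}$ for $j\le N$. By Lemma \ref{le5},
$$
K^r(f_3,t)_Y\gtrsim2^{-Nr}\sum_{i\in E,\,i\le N}\Omega_i(N-i+1)^{1/p'} .
$$
In \eqref{osk}, estimate $\omega_i$ by $\omega_N$ for $i>N$. For $j\le N$ this gives
$$
\Omega_j\lesssim2^{(j-N)m}\Omega_N+\sum_{i\in E,\,i\le N}\Omega_i\min\{1,2^{(j-i)m}\}.
$$
Since $p>1$, for $i\le N$ we have
$$
\sum_{j=0}^N\frac{\min\{1,2^{(j-i)m}\}}{(N-j+1)^{1/p}}\lesssim(N-i+1)^{1/p'} .
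$$
Consequently $R_N\lesssim2^{N\sigma}\omega_N+K^r(f_3,t)_Y\lesssim\mathcal E(\omega,t)$. Together with Step 1 this completes the proof.
\end{proof}

\begin{corollary}\label{co1}
Assume \eqref{XY} and let $r>0$. The sharp Ulyanov inequality \eqref{GT}, with $\sigma$ given by \eqref{sigma}, holds if and only if $(\mathrm R)$ holds. The same condition is necessary and sufficient for $\I_\sigma$ to be bounded from $X$ to $Y$. Inequality \eqref{GT} is always false if $\sigma$ is replaced by a smaller nonnegative number.
\end{corollary}

\begin{proof}
Sufficiency is contained in Theorems \ref{th2} and \ref{th3}. Suppose that $(\mathrm R)$ fails, and take $m=r+\sigma$, $\omega(u)=u^m$. Then $U(\omega,t)\asymp t^r$, whereas $\mathcal E(\omega,t)\asymp t^r\log^\kappa(2/t)$ with $\kappa>0$ as in \eqref{log}. So \eqref{GT} fails. By the argument in Case 2 of the proof of Theorem \ref{th3}, $\I_\sigma$ cannot be bounded either.

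Finally, replace $\sigma$ in \eqref{GT} by $s\in[0,\sigma)$, and take $m=r+s$, $f=G_N$, $t=2^{-N}$. The left-hand side is $\gtrsim2^{N\sigma}$ by Lemma \ref{le5}, and the right-hand side is $\lesssim2^{Ns}$ by \eqref{block}.
\end{proof}

\begin{remark}
(A) For $m\le\sigma$ the integral $U(\omega,t)$ diverges for every majorant, but the order of $\mathcal E$ is still easy to find. The functions $\omega_jG_j$, $j\ge N$, show that $\mathcal E(\omega,t)=\infty$ if $m<\sigma$, and that $\mathcal E(\omega,t)\gtrsim\sup_j\Omega_j$ if $m=\sigma$.

Let $m=\sigma$. In the case $(\mathrm R)$, Theorem \ref{th2} and \eqref{data} give $\|S_jf-S_0f\|_Y\lesssim\Omega_j$ for $f$ in the class. Since $K^r(f,t)_Y\le\|f-S_0f\|_Y$, we get $\mathcal E(\omega,t)\asymp\sup_uu^{-\sigma}\omega(u)$. In the cases $(\mathrm S_1)$ and $(\mathrm S_\infty)$ we have $\mathcal E(\omega,t)=\infty$. To see this, apply Lemma \ref{le5} to $\omega_NG_{N,L}$ and to $\omega_N(L-N+1)^{-1/p}G_{N,L}$, respectively, and let $L\to\infty$.

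\smallskip
(B) Without \eqref{incl} one could still define $K^m(f,t)_X$, for example by taking the infimum over polynomials. But then no inequality of the above type need hold. Let $a=b=c=d$, $\alpha=\beta$, and $(\alpha+1)p<a+1<(\alpha+1)q$. Then $Y\subset\LL{1}{\alpha,\beta}$, while $A_0=A_\pi>\gamma_0=\gamma_\pi$. The polynomial $S_j(\cdot,0)-S_j(\cdot,\pi)$ has $\mu$-mean zero, so it equals $\D_mP_j$ for a polynomial $P_j$. By Lemma \ref{le4},
$$
K^m(P_j,u)_X\le u^m\|\D_mP_j\|_X\lesssim u^m2^{-j(A_0-\gamma_0)} .
$$
Hence, for $m>\sigma$ and fixed $t$, the quantities $U$, \eqref{R1} and \eqref{R2} computed for $\omega=K^m(P_j,\cdot)_X$ tend to zero as $j\to\infty$. On the other hand, the coefficient of $\psi_1$ in $P_j$ equals $\lambda_1^{-m}(\psi_1(0)-\psi_1(\pi))\ne0$ for all $j\ge1$. This coefficient is a continuous functional on $Y$, so $K^r(P_j,t)_Y\gtrsim t^r$.
\end{remark}

\begin{thebibliography}{99}

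\bibitem{AW} R. Askey and S. Wainger, \emph{A convolution structure for Jacobi series}, Amer. J. Math. \textbf{91} (1969), 463--485.

\bibitem{CKP} T. Coulhon, G. Kerkyacharian and P. Petrushev, \emph{Heat kernel generated frames in the setting of Dirichlet spaces}, J. Fourier Anal. Appl. \textbf{18} (2012), 995--1066; arXiv:1206.0463.

\bibitem{Di} Z. Ditzian, \emph{Fractional derivatives and best approximation}, Acta Math. Hungar. \textbf{81} (1998), 323--348.

\bibitem{DiT} Z. Ditzian and S. Tikhonov, \emph{Ul'yanov and Nikol'skii-type inequalities}, J. Approx. Theory \textbf{133} (2005), 100--133.

\bibitem{DoT} \'O. Dom\'{\i}nguez and S. Tikhonov, \emph{Sobolev embeddings, extrapolations, and related inequalities}, arXiv:1909.12818.

\bibitem{Fr} J. Franke, \emph{On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains}, Math. Nachr. \textbf{125} (1986), 29--68.

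\bibitem{GT} P. Glazyrina and S. Tikhonov, \emph{Jacobi weights, fractional integration, and sharp Ulyanov inequalities}, J. Approx. Theory \textbf{195} (2015), 122--140; arXiv:1601.00814.

\bibitem{Ja} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. \textbf{40} (1977), 94--104.

\bibitem{KT} Yu. Kolomoitsev and S. Tikhonov, \emph{Hardy--Littlewood and Ulyanov inequalities}, Mem. Amer. Math. Soc. \textbf{271} (2021), no. 1325; arXiv:1711.08163.

\bibitem{MV} M. Meyries and M. Veraar, \emph{Sharp embedding results for spaces of smooth functions with power weights}, Studia Math. \textbf{208} (2012), 257--293; arXiv:1112.5388.

\bibitem{NR} A. Nowak and L. Roncal, \emph{Potential operators associated with Jacobi and Fourier--Bessel expansions}, J. Math. Anal. Appl. \textbf{422} (2015), 148--184; arXiv:1212.6342.

\bibitem{NS} A. Nowak and K. Stempak, \emph{Potential operators associated with Hankel and Hankel--Dunkl transforms}, J. Anal. Math. \textbf{131} (2017), 277--321; arXiv:1402.3399.

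\bibitem{Os} K. I. Oskolkov, \emph{Approximation properties of summable functions on sets of full measure}, Mat. Sb. \textbf{103} (1977), 563--589.

\bibitem{PX} P. Petrushev and Y. Xu, \emph{Localized polynomial frames on the interval with Jacobi weights}, J. Fourier Anal. Appl. \textbf{11} (2005), 557--575.

\bibitem{ST} B. Simonov and S. Tikhonov, \emph{Sharp Ul'yanov-type inequalities using fractional smoothness}, J. Approx. Theory \textbf{162} (2010), 1654--1684.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{Ti} S. Tikhonov, \emph{Weak type inequalities for moduli of smoothness: the case of limit value parameters}, J. Fourier Anal. Appl. \textbf{16} (2010), 590--608.

\bibitem{Tr} W. Trebels, \emph{Inequalities for moduli of smoothness versus embeddings of function spaces}, Arch. Math. \textbf{94} (2010), 155--164.

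\bibitem{Ul} P. L. Ul'yanov, \emph{The imbedding of certain function classes $H_p^\omega$}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 649--686.

\bibitem{Vy} J. Vyb\'{\i}ral, \emph{A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. \textbf{21} (2008), 75--82.

\end{thebibliography}

\end{document}
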